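\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\g{\mathfrak{g}}
\def\Oc{\mathcal{O}}
\def\Dc{\mathcal{D}}
\def\ad{\operatorname{ad}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}
\newtheorem{theo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Differential Graded Cohomology of Vector Fields\\
beyond the Stein and Affine Cases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F. Wagemann identified the cosimplicial cohomology of the holomorphic
vector fields on a complex manifold with the cohomology of a space of
sections. We show that this space also gives the Chevalley--Eilenberg
cohomology of the Kodaira--Spencer algebra itself, provided that global
vector fields realize all 2-jets at every point (3-jets in dimension
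one). These orders cannot be lowered. No convexity is needed: every
domain over a Stein manifold satisfies the condition. The same method
extends the theorem of B. Hennion and M. Kapranov from smooth affine to
all smooth quasi-affine varieties. In particular, it determines the
cohomology of the derived vector fields on punctured affine space in
all degrees.
\end{abstract}

\section*{Introduction}

By the theorem of A. Haefliger \cite{Hae} and of R. Bott and G. Segal
\cite{BS}, the continuous cohomology of smooth vector fields is the
cohomology of a space of sections. On a complex manifold $X$ of
dimension $n$, the natural replacement for smooth vector fields is the
Kodaira--Spencer algebra $\g(X)=\Omega^{0,*}(X,T)$, as proposed by
B. L. Feigin \cite{Fei}. One would like an isomorphism
\begin{equation}\label{main}
H^*_{dg}(\g(X))\cong H^*_{sing}(\Ga(E_n)),
\end{equation}
where $E_n\to X$ is the bundle whose fiber is the Gelfand--Fuks space.

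N. Kawazumi \cite{Kaw} proved this for open Riemann surfaces. The main
theorem of Wagemann \cite{Wag} identifies the right hand side with a
cosimplicial cohomology built from a Stein covering, and he obtains
from it the cohomology of global vector fields when $X$ is Stein.
Hennion and Kapranov \cite{HK} proved the algebraic form of
(\ref{main}) for smooth affine varieties. For other varieties they
construct a comparison map, and they single out
$\mathbb{A}^n\setminus\{0\}$, where it produces higher Virasoro
extensions. Beyond the Stein and affine cases, B. R. Williams
\cite{Wil} calculated the cohomology of local cochains. Recently,
Z. Gui and Williams \cite{GW1}, \cite{GW2} calculated the second
cohomology for the punctured formal disk, confirming a conjecture of
Kapranov \cite{Kap}.

We prove (\ref{main}) in all degrees for every manifold of finite
topological type on which global vector fields realize all 2-jets, or
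all 3-jets if $n=1$ (theorem \ref{hol}). The jet condition holds on
arbitrary open subsets of Stein manifolds, and on unramified domains
over them. We also prove the algebraic statement for every smooth
quasi-affine variety (theorem \ref{alg}). The order of the jets is
optimal, and it is not enough to impose the condition on a dense open
set. We do not prove that the condition is necessary for an individual
manifold.

The difficulty is one of convergence. A cochain with $k$ arguments may
have degree as low as $k-nk$. When $X$ has higher coherent cohomology,
infinitely many $k$ can therefore contribute to the same degree. Our
remedy is to let the ordinary Lie algebra $L$ of global vector fields
act. The cochains of $\g(X)$ are a retract of those of
$L\ltimes\g(X)$. We show that, once the cohomology of $L$ has been
taken, the part with $k$ arguments in $\g(X)$ lies in degrees at least
$k/(n+1)$.

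Several ingredients are borrowed. The diagonal filtration and the use
of $gl(n)$-invariants are due to Gelfand and Fuks \cite{Fuk}, and the
simplicial method to Bott and Segal. Localization on spaces of finite
subsets follows \cite{Hae} and \cite{HK}. In dimension one, Kawazumi
\cite{Kaw2} used holomorphic continuation to study cohomology with
coefficients depending on several points. The construction of
functions from vector fields in lemma \ref{jets} is related to the
generalized Wronskians of Razmyslov \cite{Raz}.

The {\bf content} is arranged in four sections. Section 1 recalls the
two cohomologies and discusses the jet condition. Section 2 proves the
vanishing theorem for $L$. Section 3 deduces the holomorphic and the
algebraic theorem. Section 4 gives applications and the examples
showing sharpness.

\section*{Notations}

Everything is over $\C$. The letter $X$ denotes a connected, second
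countable complex manifold of dimension $n\geq1$ or, where indicated, a
smooth connected variety. Its tangent sheaf is $T$ and its canonical
sheaf is $\omega$. We write $Hol(U)$ for holomorphic and $T(U)$ for
algebraic vector fields. A manifold is {\it of finite type} if it is
diffeomorphic to the interior of a compact manifold with boundary.
Smooth varieties are of finite type.

$W_n$ is the Lie algebra of formal vector fields, and $X(n)$ is the
restriction of the universal $U(n)$-bundle to the $2n$-skeleton of
$BU(n)$. This space is $2n$-connected, and
$H^*_{cont}(W_n)\cong H^*_{sing}(X(n))$ is finite dimensional
\cite{Fuk}. The bundle with fiber $X(n)$ associated to $T$ is $E_n$,
and $\Ga(E_n)$ is its space of continuous sections. Brackets of
operators are graded commutators.

\section{Preliminaries}

\subsection{Differential graded cohomology}

{\bf 1.1.1} For a differential graded Lie algebra $g$, let $C^{(k)}(g)$
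be the complex of graded symmetric $k$-linear forms on $g[1]$. The
forms are continuous in the holomorphic setting and arbitrary in the
algebraic setting. We put
\[
C^*_{dg}(g)=\prod_{k\geq0}C^{(k)}(g),
\]
with the Chevalley--Eilenberg differential, and write $H^*_{dg}(g)$
for its cohomology. This complex is the dual of the Quillen complex.
For $g=\g(X)$ it is the one used in deformation theory \cite{HS}, and
its cohomology is denoted by $^2H^*_{dg}$ in \cite{Wag}.

\begin{lem}\label{complete}
Let $C=\prod_{k\geq0}C^{(k)}$ have differential $d_0+d_1$, where $d_0$
preserves $k$ and $d_1$ raises it by one. If $H^i(C^{(k)},d_0)=0$ for
all $k$, then $H^i(C)=0$. In particular, a morphism of such complexes
which is a quasi-isomorphism for each $k$ is a quasi-isomorphism.
\end{lem}

{\it Proof:} Remove the lowest component of a cocycle by subtracting a
coboundary, and repeat. The primitives lie in different factors, so
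their sum exists. For the second assertion, apply the first to the
cone. $\square$

{\bf 1.1.2} If $U$ is Stein, the Dolbeault complex of $T^{\boxtimes k}$
on $U^k$ is a resolution of the holomorphic sections by Fr\'echet
spaces. Its continuous dual remains exact. By lemma \ref{complete},
restriction $C^*_{dg}(\g(U))\to C^*_{cont}(Hol(U))$ is a
quasi-isomorphism. By the K\"unneth formula, the same is true whenever
$H^i(U,T)=0$ for all $i>0$, cf.\ \cite[lemma 4]{Wag}.

\subsection{The cosimplicial version}

{\bf 1.2.1} Choose a finite covering $U_0,\ldots,U_m$ of $X$ by Stein
open sets, not necessarily connected. (One may cover $X$ by small
coordinate balls, each meeting a bounded number of the others, and sort
them into disjoint families.) A {\it label} is a sequence
$i_0\leq\cdots\leq i_p$ of indices. The manifolds
\[
X_p=\coprod_{i_0\leq\cdots\leq i_p}U_{i_0}\cap\cdots\cap U_{i_p}
\]
form a simplicial Stein manifold over $X$. Write $|\cdot|$ for the
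direct sum total complex of a simplicial cochain complex. This functor
preserves levelwise quasi-isomorphisms, and one may normalize in the
simplicial direction. The cosimplicial cohomology $H^*_{cos}(X)$ is the
cohomology of the first term in
\[
|C^*_{cont}(Hol(X_\bullet))|\ \stackrel{\sim}{\longleftarrow}\
|C^*_{dg}(\g(X_\bullet))|\ \longrightarrow\ C^*_{dg}(\g(X)).
\]
These arrows define a map
\[
\tau_X:H^*_{cos}(X)\longrightarrow H^*_{dg}(\g(X)).
\]
We use the main result of \cite{Wag} in the following form.

\begin{theo}[Wagemann, {\cite[theorem 7]{Wag}}]\label{wag}
If $X$ is of finite type, then
$H^*_{cos}(X)\cong H^*_{sing}(\Ga(E_n))$.
\end{theo}

{\bf 1.2.2} The next lemma holds equally for a variety with a finite
affine covering and the Zariski topology. Fix $j,k\geq1$. The space
$X_p^k$ is a disjoint union of open sets $U_\sigma\subset X^k$, indexed
by $k$-tuples $\sigma$ of labels. Let $Z\subset X^k$ and
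$Z_p\subset X_p^k$ be the closed sets of tuples with at most $j$
distinct entries. Put $Z_\sigma=Z_p\cap U_\sigma$. Thus
$y\in Z_\sigma$ means that the pairs $(y_\alpha,\sigma_\alpha)$ take at
most $j$ values.

\begin{lem}\label{nerve}
{\rm(a)} If $p>jm$ and $Z_\sigma\neq\emptyset$, then $\sigma$ is
degenerate.

{\rm(b)} Every $x\in X^k$ has a neighbourhood $O$ over which
$(X^k_\bullet,Z_\bullet)\to(X^k,Z)$ is a simplicial homotopy
equivalence of pairs, all maps and homotopies being over $O$.
\end{lem}

{\it Proof:} In (a) there are at most $j$ distinct labels, and each
jumps at most $m$ times. Hence there is a position at which none of
them jumps.

For (b), choose an index $v_\alpha$ with $x_\alpha\in U_{v_\alpha}$,
depending only on the point $x_\alpha$. Let $O$ consist of the
$y\in\prod U_{v_\alpha}$ such that $y_\alpha\neq y_\beta$ whenever
$v_\alpha\neq v_\beta$. The inequalities
$\mathrm{id}\geq\min(\mathrm{id},v_\alpha)\leq v_\alpha$ between
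monotone self-maps of $\{0,\ldots,m\}$ give two simplicial homotopies,
which together contract the $\alpha$-th label to $v_\alpha$. They
introduce no index other than $v_\alpha$, so they are defined over
$O$. Equal entries stay equal, so they preserve $Z_\bullet$. $\square$

\subsection{Manifolds with enough vector fields}

{\bf 1.3.1} Put $r=2$ if $n\geq2$, and $r=3$ if $n=1$.

\begin{defi}
The manifold $X$ has enough vector fields if, at every point, every
$r$-jet of a holomorphic vector field is the jet of an element of
$Hol(X)$.
\end{defi}

By a {\it chart} we mean global functions $h,z_1,\ldots,z_n$, with $h$
not identically zero, for which there are global vector fields $\xi_c$
satisfying $\xi_c(z_a)=h\delta_{ac}$. On its {\it domain}
$\{h\neq0\}$, the $z_a$ are local coordinates and
$\partial_c=h^{-1}\xi_c$ are the coordinate vector fields.

\begin{lem}\label{jets}
The following conditions are equivalent.

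{\rm(a)} $X$ has enough vector fields.

{\rm(b)} Global vector fields span $T$, and differentials of global
functions span $\Omega^1$.

{\rm(c)} Every finite subset of $X$ lies in the domain of a chart.
\end{lem}

{\it Proof:} Assume (a). The jet bundle $J^rT$ has a filtration with
quotients $\Sym^i\Omega^1\otimes T$, so
\[
\det J^rT=\omega^e,\qquad e=\sum_{i=0}^r(i-1)\binom{n+i-1}{i}>0.
\]
Since $J^rT$ is spanned, $\omega^e$ has a section $t$ which does not
vanish at a given point $x$. Exterior products of vector fields give
sections $s$ of $\omega^{-1}$ with arbitrary 1-jet at $x$. Fix one of
them, $s_0$, with $s_0(x)\neq0$. The functions $ts_0^{e-1}s$ then have
arbitrary 1-jet at $x$. This proves (b).

Assume (b). For functions $z_a$ and vector fields $\eta_c$ which are
generic in suitable finite dimensional spaces, $h=\det(\eta_c(z_a))$
vanishes nowhere on the given finite set. Cramer's rule provides the
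$\xi_c$. Finally, in the domain of a chart the fields
$\sum p_c(z)\xi_c$, with $p_c$ polynomial, realize all jets. So (c)
implies (a). $\square$

{\bf 1.3.2} Condition (b) holds on Stein manifolds and on the regular
locus of a reduced Stein space, by Cartan's theorems. It passes from
$X$ to any manifold with a locally biholomorphic map to $X$. In
particular it holds on open subsets of these manifolds, and hence on
smooth quasi-affine varieties.

\section{A vanishing theorem with coefficients}

\subsection{Statement}

{\bf 2.1.1} In this section $X$ is either a manifold or a variety. Let
$L$ be its Lie algebra of global vector fields, {\it without
topology}. Let $\Dc$ be the algebra of global differential operators
$T\to T$ of finite order.

We regard a right $\Dc^{\otimes k}$-module $N$ as a space of forms with
$k$ slots, and write $Q^{(\alpha)}$ for the action of $Q\in\Dc$ in slot
$\alpha$. Thus $(QQ')^{(\alpha)}=Q'^{(\alpha)}Q^{(\alpha)}$. An element
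$\xi\in L$ acts on $N$ by $-\sum_\alpha(\ad\xi)^{(\alpha)}$. The space
$C^q(L;N)$ of all $q$-cochains is the alternating part of
\[
K^q=\Hom_\C(L^{\otimes q},N).
\]
This is a right $\Dc^{\otimes(k+q)}$-module. We call its first $k$
slots {\it marked}.

Fix a chart $(h,z)$ and a finitely generated algebra $P$ of global
functions containing $h$ and the $z_a$. Let $S$ be the affine variety
of maximal ideals of $P$. It need not be smooth or of dimension $n$.

The Chevalley--Eilenberg differential is a signed sum of operators
$\delta_{\alpha\beta}:K^q\to K^{q+1}$. Such an operator creates an
unmarked slot $\beta$ and lets its argument $\eta$ act by
$(\ad\eta)^{(\alpha)}$. Make $K^q$ a $P^{\otimes(k+q+1)}$-module by
letting the factors $\alpha$ and $\beta$ both act in slot $\alpha$. By
the Leibniz rule, $\delta_{\alpha\beta}$ is then a differential
operator of order at most one. Differential operators extend uniquely
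to localizations. They therefore act on the associated sheaves and on
their local cohomology, and identities between them are preserved.

{\bf 2.1.2} Put $\mathbf{h}=h^{(1)}\cdots h^{(k)}$. Let $\pi$ be a
partition of $\{1,\ldots,k\}$ into $j$ blocks. Denote by $w_\pi$ the
family of the $n(k-j)$ elements $z_a^{(\alpha)}-z_a^{(b)}$, where $b$
is the least element of a block and $\alpha$ is another element of that
block. Write $H^*(w_\pi;N)$ for Koszul cohomology, and set
\[
\nu(k)=(n-1)k+\frac{k}{n+1}.
\]

\begin{prop}\label{vanish}
Let $k\geq1$ and let $N$ be a bounded complex of right
$\Dc^{\otimes k}$-modules. Suppose that, for each partition $\pi$ with
$j$ blocks, a power of $\mathbf{h}$ annihilates $H^i(w_\pi;N)$ for
$i<n(k-j)$. Then, for every multiple $\varphi\in P^{\otimes k}$ of
$\mathbf{h}$, the complex $C^*(L;N)[\varphi^{-1}]$ has no cohomology in
degrees less than $\nu(k)$.
\end{prop}

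The proof occupies the rest of this section.

\subsection{Localization along the diagonals}

{\bf 2.2.1} For large $q_0\geq nk$, discarding the terms with $q>q_0$
does not affect the degrees in question. Let $\mathcal{R}$ be the set
of pairs $(x,\Sigma)$, where $x\in S^k$ satisfies $\varphi(x)\neq0$,
and $\Sigma\subset S$ consists of the entries of $x$ and at most $q_0$
further points. For $q\leq q_0$, taking the set of all entries defines
\[
u_q:\{\varphi\neq0\}\times S^q\longrightarrow\mathcal{R}.
\]
Give $\mathcal{R}$ the quotient of the Zariski topology under
$u_{q_0}$. The equivalence relation is a finite union of diagonal
subvarieties, each projecting to both factors by closed embeddings.
Hence the $u_q$ are closed maps with finite fibers. A finite subset of
an affine variety has a basis of affine neighbourhoods. It follows that
quasi-coherent sheaves have no higher direct images under $u_q$.

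Let $\widetilde K^q$ be the complex of quasi-coherent sheaves
associated to $K^q$, and let $\mathcal{K}^q$ be the alternating part of
$u_{q*}\widetilde K^q$. The $\delta_{\alpha\beta}$ make these into a
complex $\mathcal{K}$ on $\mathcal{R}$. Indeed, the cancellations in
$d^2=0$ take place separately for each triple of slots and for each two
disjoint pairs of slots, so they survive localization. The
hypercohomology of $\mathcal{K}$ is the cohomology of
$C^{\leq q_0}(L;N)[\varphi^{-1}]$.

{\bf 2.2.2} Filter $\mathcal{R}$ by the closed sets $\{|\Sigma|\leq t\}$.
The successive differences are disjoint unions of strata on which two
data are fixed: the partition $\pi$ recording the equalities among the
entries of $x$, and the number $l$ of further points. It suffices to
show that the local cohomology sheaves of $\mathcal{K}$ along each
stratum vanish in degrees less than $\nu(k)$.

Fix a stratum, and let $m_1,\ldots,m_j$ be the sizes of the blocks of
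$\pi$. The stratum is the quotient of an open set
$\Xi\subset S^{j+l}$, consisting of tuples of distinct points, by the
symmetric group $\mathfrak{S}_l$. Call the quotient map $v$.

Consider the surjections $f$ from the $k+q$ slots onto
$\{1,\ldots,j+l\}$ which send the $i$-th block of $\pi$ to $i$. Each
defines a diagonal $\Delta_f\cong S^{j+l}$ in $S^{k+q}$. Define sheaves
on $\Xi$ by
\[
\mathcal{M}^{q,s}=\Big(\bigoplus_f
\mathcal{H}^s_{\Delta_f}(\widetilde K^q)|_\Xi\Big)^{\rm alt},
\]
where $\mathcal{H}^s_{\Delta_f}$ is local hypercohomology. For fixed
$s$ they form a complex. Its differential $d$ is the signed sum of
those $\delta_{\alpha\beta}$ for which $f(\alpha)=f(\beta)$.

As in 2.2.1, these sheaves have no higher direct images under $v$.
Derived sections with support commute with derived direct images. So
the filtration by $q$ gives a spectral sequence with
\begin{equation}\label{ss}
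E_1^{q,s}=(v_*\mathcal{M}^{q,s})^{\mathfrak{S}_l}\qquad(q\leq q_0),
\end{equation}
converging to the local cohomology sheaves of $\mathcal{K}$ along the
stratum.

\begin{lem}\label{depth}
We have $\mathcal{M}^{q,s}=0$ for $s<n(k-j)$.
\end{lem}

{\it Proof:} The Koszul cohomology of $K^q$ is
$\Hom(L^{\otimes q},H^*(w_\pi;N))$. After inverting $\mathbf{h}$, it
vanishes in degrees less than $n(k-j)$. The same is then true for the
Koszul cohomology of any stalk $C$ of
$R\Ga_{\Delta_f}\widetilde K^q$ over $\Xi$.

Let $s$ be the lowest degree with $H^s(C)\neq0$. The elements $w_\pi$
vanish on $\Delta_f$, so they act locally nilpotently on $H^s(C)$.
Their common kernel $H^s(w_\pi;C)$ is therefore nonzero. Hence
$s\geq n(k-j)$. $\square$

\subsection{The local calculation}

\begin{lem}\label{pieri}
For each $s$, the complex $\mathcal{M}^{*,s}$ is exact in degrees
$q<\sum_{i=1}^j\max(0,n+1-m_i)$.
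\end{lem}

{\it Proof:} Let $M^*$ be its stalk at a point of $\Xi$, with all
$q\geq0$ allowed. Let $M_f$ be the stalk of the summand indexed by $f$.
For $i\leq j$, call $f^{-1}(i)$ the $i$-th {\it cluster}.

{\bf 2.3.1} We first construct a Cartan calculus for each cluster. Fix
$i\leq j$. For every slot $\alpha$ of the $i$-th cluster,
$h^{(\alpha)}$ is invertible on $M_f$, because $\mathbf{h}$ divides
$\varphi$. So the Ore localization $\Dc[h^{-1}]$ acts in this slot. For
$\xi\in L[h^{-1}]$, put
\[
\theta_\xi=-\sum_{f(\alpha)=i}(\ad\xi)^{(\alpha)}.
\]

Let $\beta$ be an unmarked slot of the cluster. The restriction $f'$ of
$f$ to the other slots is still surjective, and forgetting $\beta$ maps
$\Delta_f$ isomorphically onto $\Delta_{f'}$. Hence inserting
$\xi\in L$ in slot $\beta$ induces a map $M_f\to M_{f'}$. To insert
$h^{-e}\xi$, first apply $(h^{(\beta)})^{-e}$. In this way we obtain
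operators $\iota_\xi$ of degree $-1$ on $M^*$, for all
$\xi\in L[h^{-1}]$. They satisfy
\begin{equation}\label{cartan}
[d,\iota_\xi]=\theta_\xi,\qquad
[\theta_\xi,\iota_\eta]=\iota_{[\xi,\eta]},\qquad
[\iota_\xi,\iota_\eta]=0.
\end{equation}

The verification is the usual one, slot by slot. Insertion of $\eta$
after $Q^{(\beta)}$ is insertion of $Q\eta$. Insertion in slot $\beta$
commutes with operators not involving that slot. Insertion of $\xi$
after $\delta_{\alpha\beta}$ is $(\ad\xi)^{(\alpha)}$. The last
identity extends to fields with denominators, because
$(h^{(\beta)}-h^{(\alpha)})^2\delta_{\alpha\beta}=0$ and
\[
[h^e\xi,\eta]=(1-e)[\xi,h^e\eta]+e[h\xi,h^{e-1}\eta]
\qquad(e\in\mathbb{Z}).
\]
Operators belonging to different clusters commute in the graded sense.

{\bf 2.3.2} Let $b$ be the least marked slot of the cluster, and put
$\zeta_a=z_a^{(b)}$. Define
\[
\rho_{ac}=\theta_{z_a\partial_c}-\zeta_a\theta_{\partial_c}.
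\]
The algebra $\Dc[h^{-1}]$ contains the matrix units
$e_{ca}:\eta\mapsto\eta(z_a)\partial_c$. They commute with all the
$z$'s and all the $\ad\partial$'s, and
$\ad(z_a\partial_c)=z_a\ad\partial_c-e_{ca}$. With
$\nabla^\alpha_c=-(\ad\partial_c)^{(\alpha)}$ and
$w^\alpha_a=z_a^{(\alpha)}-\zeta_a$, we find
\[
\rho_{ac}=\sum_{\alpha\neq b}w_a^\alpha\nabla_c^\alpha
+\sum_\alpha\big(\delta_{ac}+e_{ca}^{(\alpha)}\big).
\]
Here both sums run over the cluster and $\delta_{ac}$ is the Kronecker
symbol.

For $\alpha\neq b$, the $w^\alpha_a$ and $\nabla^\alpha_c$ generate a
Weyl algebra, and the $w^\alpha_a$ act locally nilpotently. By
Kashiwara's lemma \cite[\S1.6]{HTT},
\[
M_f=\C[\nabla_c^\alpha:\alpha\neq b]\otimes\bigcap\ker w_a^\alpha.
\]
Let $V$ be the span of the $\partial_c$, with its natural action of
$gl(n)=\langle z_a\partial_c\rangle$. On the common kernel,
$w_a^\alpha\nabla_c^\alpha$ equals $-\delta_{ac}$. So each term of the
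first sum in $\rho_{ac}$ acts as on $\Sym V\otimes\det V$. Each term of
the second acts as on $V^*\otimes\det V^*$. If the cluster has $\mu$
slots, the $\rho_{ac}$ therefore make $M_f$ a direct sum of copies of
the $gl(n)$-module
\[
(\Sym V)^{\otimes(\mu-1)}\otimes(V^{\otimes\mu}\otimes\det V)^*.
\]
By Pieri's rule, the constituents of $(\Sym V)^{\otimes(\mu-1)}$ have
Young diagrams with at most $\mu-1$ rows. Those of
$V^{\otimes\mu}\otimes\det V$ have $n$ rows. A nonzero invariant thus
requires $\mu\geq n+1$.

Taking all clusters together, we get a semisimple action $\rho$ of
$gl(n)^j$ on $M^q$. It has no invariants if
$q<\sum_i\max(0,n+1-m_i)$.

{\bf 2.3.3} The action $\rho$ need not commute with $d$, so we correct
it. Put $\varepsilon_a=[d,\zeta_a]$ and
\[
\tilde\rho_{ac}=[d,\iota_{z_a\partial_c}-\zeta_a\iota_{\partial_c}]
=\rho_{ac}-\varepsilon_a\iota_{\partial_c}.
\]
The $\tilde\rho_{ac}$ are null-homotopic chain maps. Since $d$ has
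order one, the $\varepsilon$'s commute with the $\zeta$'s, and hence
anticommute with each other. By (\ref{cartan}),
$[\iota_{\partial_c},\varepsilon_a]=[\theta_{\partial_c},\zeta_a]
=\delta_{ac}$. The corresponding bracket for different clusters is
zero. These Clifford relations give
\[
M^*=\La(\varepsilon)\otimes M_0^*,
\]
where $\La(\varepsilon)$ is the exterior algebra on the $nj$ operators
$\varepsilon$, and $M_0^*$ is the common kernel of the $nj$ operators
$\iota_{\partial_c}$.

By (\ref{cartan}), $\rho$ preserves $M_0^*$, and there it agrees with
$\tilde\rho$. Moreover, $\tilde\rho$ commutes with $d$ and with the
$\zeta$'s, hence with the $\varepsilon$'s. Thus
$\tilde\rho=1\otimes\rho$ is a semisimple action by null-homotopic
chain maps. The cohomology of $M^*$ is consequently that of its
invariant subcomplex $\La(\varepsilon)\otimes(M_0^*)^\rho$. By 2.3.2,
this subcomplex is zero in the stated degrees. $\square$

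{\bf 2.3.4} {\it Proof of proposition \ref{vanish}:} By lemmas
\ref{depth} and \ref{pieri}, the term $E_2^{q,s}$ of (\ref{ss}) is zero
unless $q+s$ is at least
\[
\sum_{i=1}^j\big(n(m_i-1)+\max(0,n+1-m_i)\big)
=(n-1)k+\sum_{i=1}^j\max(1,m_i-n).
\]
Since $\max(1,m_i-n)\geq m_i/(n+1)$, this number is at least $\nu(k)$.
$\square$

\section{Calculating the cohomology}

\subsection{The holomorphic case}

\begin{theo}\label{hol}
Let $X$ be a complex manifold with enough vector fields. Then $\tau_X$
is an isomorphism, for every finite Stein covering. If moreover $X$ is
of finite type, then
\[
H^*_{dg}(\g(X))\cong H^*_{sing}(\Ga(E_n)).
\]
\end{theo}

{\bf 3.1.1} We pass to hyperfunctions, because their flabbiness makes
support conditions easy to handle. Let $Y$ be a complex $n$-manifold,
possibly disconnected, and put
$\mathcal{F}_k=(\Omega^1\otimes\omega)^{\boxtimes k}$ on $Y^k$. The
Dolbeault complex $\mathcal{B}_k$ of $\mathcal{F}_k$ with hyperfunction
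coefficients is a flabby resolution. Its compactly supported sections
are the continuous functionals on real analytic
$T^{\boxtimes k}$-valued $(0,*)$-forms, see \cite{Sch}.

Let $B^{(k)}(Y)$ be the alternating part of
$\Ga_c(Y^k,\mathcal{B}_k)[nk-k]$. Then $B(Y)=\prod_kB^{(k)}(Y)$ is a
Chevalley--Eilenberg complex for the real analytic part of $\g(Y)$.
Using distributions instead of hyperfunctions gives $C^*_{dg}(\g(Y))$.
Both resolutions calculate $H^*_c(Y^k,\mathcal{F}_k)$. So the natural
map $C^*_{dg}(\g(Y))\to B(Y)$ is a quasi-isomorphism by lemma
\ref{complete}.

For $j\geq1$, let $G_jB^{(k)}(Y)$ consist of the sections supported on
tuples with at most $j$ distinct entries. The products
$G_jB(Y)=\prod_kG_jB^{(k)}(Y)$ are subcomplexes. They form the diagonal
filtration. Their union is smaller than $B(Y)$, but we now show that it
has the same cohomology.

\begin{prop}\label{diag}
Suppose that $X$ has enough vector fields and that $Y\to X$ is locally
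biholomorphic. Then
\[
H^i(B(Y)/G_jB(Y))=0\qquad\text{for }i<\frac{j}{n+1}-1.
\]
\end{prop}

{\it Proof:} The Lie algebra $L=Hol(X)$ acts on $Y$. For $k\geq1$,
consider on $Y^k$ the complex of sheaves
\begin{equation}\label{flabby}
O\longmapsto C^*(L;\mathcal{B}_k(O)).
\end{equation}
Its terms are products of flabby sheaves, hence flabby.

By lemma \ref{jets}, every point of $Y^k$ has a basis of neighbourhoods
$O$ which are products of coordinate polydisks lying over the domain
of one chart. For such an $O$, the complex (\ref{flabby}) is
quasi-isomorphic to $C^*(L;N)$, with $N=\mathcal{F}_k(O)$. Here $\Dc$
acts by formal adjoints, and $\mathbf{h}$ is invertible on $N$. The
functions $w_\pi$ have independent differentials, so
$H^i(w_\pi;N)=0$ whenever $i$ is less than their number, by Cartan's
theorem B. Apply proposition \ref{vanish} with $P=\C[h,z]$ and
$\varphi=\mathbf{h}$. It shows that the cohomology sheaves of
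(\ref{flabby}) vanish in degrees less than $\nu(k)$.

Take the compactly supported sections of (\ref{flabby}), shift by
$[nk-k]$, and take the part alternating in the $k$ points. Call the
result $\widehat B^{(k)}$, and define $G_j\widehat B^{(k)}$ by the same
support condition as before. Put
$\widehat B^{(0)}=G_j\widehat B^{(0)}=C^*(L;\C)$. Flabby sheaves are
acyclic for every family of supports. Therefore
\begin{equation}\label{estimate}
H^i(\widehat B^{(k)})=H^i(G_j\widehat B^{(k)})=0
\qquad\text{for }i<\nu(k)-(nk-k)=\frac{k}{n+1}.
\end{equation}

The product $\widehat B=\prod_k\widehat B^{(k)}$ is a complex of
cochains on the semidirect product of $L$ with the real analytic part
of $\g(Y)$. We have $G_j\widehat B^{(k)}=\widehat B^{(k)}$ for
$k\leq j$. So (\ref{estimate}) and lemma \ref{complete} give
$H^i(\widehat B/G_j\widehat B)=0$ for $i<j/(n+1)-1$.

Finally, $x\mapsto(0,x)$ and $(\xi,x)\mapsto\xi+x$ are homomorphisms
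into and out of the semidirect product. They induce chain maps
\[
B(Y)\longrightarrow\widehat B\longrightarrow B(Y)
\]
whose composite is the identity. The first map inserts elements of $L$
into some of the arguments of a cochain. The resulting supports lie in
a projection of the original support. Thus this map is well defined,
and both maps preserve $G_j$. Hence $B(Y)/G_jB(Y)$ is a retract of
$\widehat B/G_j\widehat B$. $\square$

{\bf 3.1.2} Each step of the filtration satisfies descent, without any
hypothesis on $X$.

\begin{lem}\label{descent}
The map $|G_jB(X_\bullet)|\to G_jB(X)$ is a quasi-isomorphism.
\end{lem}

{\it Proof:} By lemma \ref{nerve}(a), the normalized simplicial complex
vanishes for $p>jm$, independently of $k$. Its totalization therefore
commutes with the product over $k$. By lemma \ref{complete} we may fix
$k$, and then also a Dolbeault degree $t$.

Let $e_\sigma:U_\sigma\to X^k$ be the inclusion. The augmented complex
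in question is the alternating part of the compactly supported sections
of
\[
\Big(p\mapsto\bigoplus_\sigma
e_{\sigma!}\,\Ga_{Z_\sigma}(\mathcal{B}_k^t|_{U_\sigma})\Big)
\longrightarrow\Ga_Z\mathcal{B}_k^t.
\]
This complex of sheaves is exact by lemma \ref{nerve}(b). After
normalization it is bounded. Its terms are c-soft, being extensions by
zero of flabby sheaves. So $\Ga_c$ preserves its exactness. $\square$

{\bf 3.1.3} {\it Proof of theorem \ref{hol}:} By proposition
\ref{diag}, the inclusion $\bigcup_jG_jB(Y)\to B(Y)$ is a
quasi-isomorphism for $Y=X$ and for $Y=X_p$. Taking the union over $j$
in lemma \ref{descent}, we see that $|B(X_\bullet)|\to B(X)$ is a
quasi-isomorphism. By 3.1.1, $\tau_X$ is an isomorphism. The last
assertion follows from theorem \ref{wag}. $\square$

\subsection{The algebraic case}

For a smooth variety $X$, form $X_\bullet$ from a finite affine
covering. The differential graded Lie algebra $R\Ga(X,T)$ is the
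Thom--Sullivan normalization of the cosimplicial Lie algebra
$T(X_\bullet)$, see \cite{HS}. It carries no topology.

\begin{theo}\label{alg}
For every smooth quasi-affine variety $X$,
\[
H^*_{dg}(R\Ga(X,T))\cong H^*_{dg}(\g(X^{an}))\cong
H^*_{sing}(\Ga(E_n)).
\]
\end{theo}

{\bf 3.2.1} Let $A^{(k)}$ be the normalized total complex of
$p\mapsto C^{(k)}(T(X_p))$, and let $A=\prod_kA^{(k)}$. Multiplying
polynomial forms on simplices and then integrating them defines a chain
map $A\to C^*_{dg}(R\Ga(X,T))$. For each $k$ it is a quasi-isomorphism,
by the Eilenberg--Zilber theorem and the simplicial de Rham theorem.
So $A$ calculates $H^*_{dg}(R\Ga(X,T))$. Its subcomplex
$\bigoplus_kA^{(k)}$ is the normalized form of $|C^*(T(X_\bullet))|$.

\begin{prop}\label{sumprod}
If $X$ is quasi-affine, the inclusion $\bigoplus_kA^{(k)}\to A$ is a
quasi-isomorphism.
\end{prop}

{\it Proof:} Choose a finitely generated algebra $P\subset\Oc(X)$ such
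that $X$ is open in the corresponding variety $S$. Elements of $P$ give
local coordinates on $X$, and derivations of $P$ span $T$. As in lemma
\ref{jets}, every finite subset of $X$ lies in the domain of a chart
with $h,z_a\in P$.

The normalized complex of $p\mapsto\Ga(X_p^k,T^{\boxtimes k})$ is
bounded and calculates $R\Ga(X^k,T^{\boxtimes k})$. Let $N$ be its
linear dual, shifted by $[-nk]$. Then $A^{(k)}$ is the alternating part
of $N[nk-k]$.

We check the hypothesis of proposition \ref{vanish}. Let $\pi$ have $j$
blocks, and let $\mathrm{Kos}$ be the Koszul complex of $w_\pi$ on
$X^k$, placed in nonpositive degrees. Then $H^i(w_\pi;N)$ is dual to
\[
\mathbb{H}^{nk-i}(X^k,\mathrm{Kos}\otimes T^{\boxtimes k}).
\]
Where $\mathbf{h}\neq0$, the complex $\mathrm{Kos}$ resolves the
structure sheaf of a smooth subvariety of dimension $nj$. Its
cohomology sheaves in negative degrees are coherent, so a power of
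$\mathbf{h}$ kills them. The one in degree zero, taken modulo
$\mathbf{h}$-torsion, has support of dimension at most $nj$. By
Grothendieck's vanishing theorem, a power of $\mathbf{h}$ kills the
displayed group when $nk-i>nj$. This is the required condition.

Each term of $C^*(L;N)$ is a finite sum of $\Oc(U_\sigma)$-modules
\[
\Hom_\C(\La^qL\otimes\Ga(U_\sigma,T^{\boxtimes k}),\C).
\]
These are duals of flat modules, hence injective. Their sheaves, pushed
forward to $X^k$, form a complex $\mathcal{C}$ of flabby sheaves. By
proposition \ref{vanish}, its cohomology sheaves vanish in degrees less
than $\nu(k)$.

Let $\widehat A^{(k)}$ be the alternating part of $C^*(L;N)[nk-k]$. For
any $j\geq1$, define $G_j$ on $A^{(k)}$ and on $\widehat A^{(k)}$ by
requiring the component indexed by $\sigma$ to be killed by a power of
the ideal $\mathcal{I}_{Z_\sigma}$. Replacing $Z_\sigma$ by
$Z\cap U_\sigma$ in this definition does not change the cohomology of
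$G_j\widehat A^{(k)}$. Indeed, for each $e$, both cosimplicial spaces
\[
\prod_\sigma\Ga(U_\sigma,T^{\boxtimes k}/\mathcal{I}_Z^eT^{\boxtimes k})
\longrightarrow
\prod_\sigma\Ga(U_\sigma,
T^{\boxtimes k}/\mathcal{I}_{Z_\sigma}^eT^{\boxtimes k})
\]
calculate $R\Ga(X^k,T^{\boxtimes k}/\mathcal{I}_Z^eT^{\boxtimes k})$, by
lemma \ref{nerve}(b). One then tensors with $\La^qL$, dualizes and
takes the union over $e$. After the replacement we are looking at the
sections of $\mathcal{C}$ with support in $Z$. Thus (\ref{estimate})
holds with $\widehat A$ in place of $\widehat B$.

The last two paragraphs of the proof of proposition \ref{diag} now
apply, with the semidirect products $L\ltimes T(X_p)$. They show that
$\bigcup_jG_jA\to A$ is a quasi-isomorphism. In $G_jA$ we have
$p\leq jm$, so only finitely many $k$ occur in a given degree $k-p$.
Also $A^{(k)}\subset G_jA$ for $j\geq k$. Hence
$\bigcup_jG_jA=\bigoplus_kA^{(k)}$. $\square$

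{\bf 3.2.2} It remains to compare algebraic and holomorphic vector
fields on the affine pieces. The underlying observation, that the
quotients of the diagonal filtration are governed by regular holonomic
$D$-modules, is due to Hennion and Kapranov \cite{HK}. We use the
following part of the Riemann--Hilbert correspondence
\cite[Ch.~7]{HTT}. For a regular holonomic module $M$ on a smooth
variety, the map
\begin{equation}\label{RH}
R\Hom_D(M,\Oc)\longrightarrow R\Hom_{D^{an}}(M^{an},\Oc^{an})
\end{equation}
is a quasi-isomorphism, and both sides have finite dimensional
cohomology.

\begin{lem}\label{gaga}
For a smooth affine variety $U$ of pure dimension $n$, restriction
$C^*_{cont}(Hol(U^{an}))\to C^*(T(U))$ is a quasi-isomorphism.
\end{lem}

{\it Proof:} Let $I_k$ be either the linear dual of $\Oc(U^k)$ or the
continuous dual of $\Oc((U^{an})^k)$. It is a right $D$-module. For a
finitely generated $\Oc(U^k)$-module $F$, the space $\Hom_\Oc(F,I_k)$
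is respectively the dual of $F$ or the continuous dual of
$\Ga(F^{an})$. Both functors are exact, the second by theorem B and the
Hahn--Banach theorem. So $I_k$ is an injective $\Oc(U^k)$-module, and
its sheaf $\widetilde I_k$ is flabby. The same description shows that
the part of $I_k$ killed by the ideal of a diagonal $U^j\subset U^k$ is
$I_j$.

In both cases, the $k$-cochains are the alternating part of
$I_k\otimes_\Oc(\Omega^1)^{\boxtimes k}$. Filter them by Zariski
support on the tuples with at most $j$ distinct entries. The filtration
is finite in each degree, so it suffices to compare its quotients.

Let $\Xi\subset U^j$ be the set of tuples of distinct points. Let
$\mathcal{J}$ be the complex of sheaves of alternating polydifferential
operators $T^{\otimes q}\to\Oc$, $q\geq1$, whose differential consists
of the bracket terms only. Its terms are flat left $D$-modules. By
flabbiness and Kashiwara's lemma, the $j$-th quotient of the reduced
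cochain complex is
\[
\Ga(\Xi,\widetilde I_j\otimes_D\mathcal{J}^{\boxtimes j})^{\mathfrak{S}_j}
\simeq R\Ga(\Xi,\widetilde I_j\otimes^{\mathbb{L}}_D
\mathcal{J}^{\boxtimes j})^{\mathfrak{S}_j}.
\]
The derived and underived expressions agree because $D$ has finite
homological dimension, and because the sheaves on the left are
sheaves of sections with support of flabby sheaves.

In \'etale coordinates, Taylor expansion identifies $\mathcal{J}$ with
$\Oc\otimes C^{>0}_{cont}(W_n)$. The action of $\partial_c$ differs
from $\partial_c\otimes1$ by a Lie derivative on the second factor,
which is null-homotopic. So $\mathcal{J}^{\boxtimes j}$ has finitely
many nonzero cohomology sheaves, and each is Zariski locally a trivial
connection of finite rank. Filter by these sheaves and cover $\Xi$ by
finitely many small principal open subsets of $U^j$. We are reduced to
comparing
\[
I_j\otimes^{\mathbb{L}}_D M,\qquad M=\Oc(U^j)[\varphi^{-1}],
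\]
for the two choices of $I_j$, where $\varphi\in\Oc(U^j)$.

The module $M$ is regular holonomic. Take a finite resolution of it by
finitely generated projective $D$-modules. Since $(U^{an})^j$ is Stein,
our two complexes are then the dual of the left side of (\ref{RH}) and
the continuous dual of its right side. A Fr\'echet complex with finite
dimensional cohomology has closed images, so its continuous dual has
the dual cohomology. The lemma now follows from (\ref{RH}). $\square$

{\bf 3.2.3} {\it Proof of theorem \ref{alg}:} By proposition
\ref{sumprod}, $H^*_{dg}(R\Ga(X,T))$ is the cohomology of
$|C^*(T(X_\bullet))|$. By lemma \ref{gaga}, applied to each $X_p$, this
is $H^*_{cos}(X^{an})$. By 1.3.2, theorem \ref{hol} applies to
$X^{an}$. $\square$

\section{Applications and counterexamples}

\subsection{Central extensions and punctured affine space}

{\bf 4.1.1} The second cohomology classifies central extensions. The
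space $H^{2n+1}_{cont}(W_n)$ has dimension $p(n+1)-1$, where $p$ is the
partition function \cite{Fuk}, \cite{HK}.

\begin{cor}
Let $X$ be of finite type, with enough vector fields. Then
$H^i_{dg}(\g(X))$ is finite dimensional for all $i$. It is zero for
$i<0$ and for $i=1$, and it is $\C$ for $i=0$. Moreover,
\[
H^2_{dg}(\g(X))\cong H_{2n-1}(X,\C)\otimes H^{2n+1}_{cont}(W_n).
\]
The same holds for $R\Ga(X,T)$ if $X$ is a smooth quasi-affine variety.
\end{cor}

{\it Proof:} By lemma \ref{jets}, $X$ is not compact. It therefore has
the homotopy type of a finite complex of dimension at most $2n-1$.
Since $X(n)$ is $2n$-connected, obstruction theory shows that
$\Ga(E_n)$ is simply connected, has finitely generated homotopy groups,
and satisfies $\pi_2\Ga(E_n)=H^{2n-1}(X,\pi_{2n+1}X(n))$. Apply the
Hurewicz theorem and theorems \ref{hol} and \ref{alg}. $\square$

In terms of deformation theory, the formal moduli problem of such a
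manifold has only constant functions, even when $H^1(X,T)$ is infinite
dimensional.

{\bf 4.1.2} If the tangent bundle is trivial, $\Ga(E_n)$ is a mapping
space. This gives:

\begin{cor}
For every unramified domain $X$ of finite type over $\C^n$,
pseudoconvex or not, $H^*_{dg}(\g(X))\cong H^*_{sing}(Map(X,X(n)))$.
For every $n\geq1$,
\[
H^*_{dg}\big(R\Ga(\mathbb{A}^n\setminus\{0\},T)\big)\cong
H^*_{sing}\big(Map(S^{2n-1},X(n))\big).
\]
\end{cor}

The algebra on the left is quasi-isomorphic to the polynomial Witt
algebra of \cite{GW1}, \cite{GW2}. In degree two we get the dimension
$p(n+1)-1$, which Gui and Williams found for its formal completion. We
do not treat the completion here.

\subsection{Sharpness}

{\bf 4.2.1} {\it The order of the jets cannot be lowered, in any
dimension.} On $X=\mathbb{P}^n$, global vector fields realize all
1-jets, and all 2-jets if $n=1$. The tangent sheaf has no higher
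cohomology and $Hol(X)=sl(n+1)$. So $H^1_{dg}(\g(X))=0$ by 1.1.2. On
the other hand, $\Ga(E_n)$ is connected, with fundamental group
$H^{2n}(X,\pi_{2n+1}X(n))$. Hence
\[
H^1_{sing}(\Ga(E_n))\cong H^{2n+1}_{cont}(W_n)\neq0.
\]

{\bf 4.2.2} {\it It is not enough that $X$ be noncompact and satisfy
the jet condition on a dense open set.} Let $X$ be the blow-up of
$\C^n$ at the origin, with $n\geq2$. Then $Hol(X)$ consists of the
vector fields on $\C^n$ which vanish at the origin. They realize all
jets outside the exceptional divisor.

As $X$ is the total space of $\Oc(-1)$ over $\mathbb{P}^{n-1}$, its
tangent sheaf is an extension of the pullbacks of
$T_{\mathbb{P}^{n-1}}$ and $\Oc(-1)$. For $e\geq0$, the sheaves
$T_{\mathbb{P}^{n-1}}(e)$ and $\Oc(e-1)$ have no higher cohomology.
Hence $H^i(X,T)=0$ for $i>0$ algebraically. The same holds
analytically, by GAGA for the proper map $X\to\C^n$.

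The divergence at the origin is a nonzero continuous character of
$Hol(X)$, so $H^1_{dg}(\g(X))\neq0$ by 1.1.2. But $X$ retracts onto
$\mathbb{P}^{n-1}$, so $\Ga(E_n)$ is simply connected. Thus
(\ref{main}) fails. The same argument shows that theorem \ref{alg} does
not extend to all noncomplete varieties.

{\bf 4.2.3} We leave open whether a smooth variety for which the
algebraic form of (\ref{main}) holds must be quasi-affine.

\end{document}
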